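\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Classification of axial algebras of Jordan type $\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finitely generated connected primitive axial algebras of Jordan type $\frac12$ up to their Jordan nucleus, over all fields of characteristic not $2$ or $3$. What remains is a quotient of a Matsuo algebra, of a wreath algebra, or of an algebra attached to one of six exceptional root systems.
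\end{abstract}

\section{Introduction}
Axial algebras of Jordan type $\eta$ were introduced by Jonathan Hall, Felix Rehren and Sergey Shpectorov in \cite{HRS}. For $\eta\neq\half$, they are the quotients of Matsuo algebras of $3$-transposition groups. For $\eta=\half$, the class also contains every Jordan algebra generated by primitive idempotents, and its classification is the central problem on these algebras. It was conjectured that a connected algebra in this class is either Jordan or a quotient of a Matsuo algebra, see \cite{GS} and \cite[Conjecture 4.3]{MS}. A recent account of the subject is \cite{problems}.

Ilya Gorshkov and Alexei Staroletov proved that the $3$-generated algebras are Jordan \cite{GS}, and Tom De Medts, Louis Rowen and Yoav Segev bounded the dimension of the $4$-generated ones \cite{DRS}. Gorshkov, Shpectorov and Staroletov then introduced \emph{solid} subalgebras \cite{GSS}. Their work and that of Jari Desmet \cite{solid} settles two extreme cases: an algebra in which all $2$-generated subalgebras are solid is Jordan, and one without non-trivial solid subalgebras is a quotient of a Matsuo algebra. In between, Desmet determined the solid subalgebras of Matsuo algebras \cite{aut}, leaving open even the case of their quotients.

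In this paper, we treat the general case, without assuming simplicity or finite dimension. The \emph{Jordan nucleus} $N(A)$ of an algebra $A$ is the largest ideal such that the linearized Jordan identity holds as soon as \emph{one} of its four arguments lies in that ideal. So $N(A)=A$ precisely when $A$ is Jordan. Our main result, Theorem~\ref{thm:main}, says that if $A$ is a finitely generated connected algebra of Jordan type $\half$ in characteristic not $2$ or $3$, then $A/N(A)$ is zero or a quotient of
\begin{enumerate}
\item a Matsuo algebra,
\item a \emph{wreath algebra}, coordinatized by a group or a Moufang loop together with a function satisfying the Cayley--Hamilton identity of $\mathrm{SO}_3$, or
\item a \emph{root algebra} of type $E_6$, $E_7$, $E_8$, $K_5$, $K_6$ or $U$.
\end{enumerate}
If $A$ modulo its radical is not Jordan, then $A$ itself is such a quotient. Conversely, all the listed algebras are of Jordan type $\half$. Matsuo algebras alone do not suffice (Example~\ref{ex:new}).

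The nucleus plays the role that the centre plays in the classification of $3$-transposition groups, and we do not classify the extensions by it. The coordinates in (ii) and (iii) are parameters of the classification, and the three families overlap.

\subsection{Outline of the paper}
We construct the three families in Section~\ref{sec:standard}. Section~\ref{sec:defect} relates the failure of the Jordan identity to derivations. In Section~\ref{sec:skeleton}, we map the axes of a non-Jordan algebra onto a Fischer space from Fischer's list, which we call a skeleton.

Axes over commuting points of the skeleton are orthogonal, but their products need not vanish. These products span an ideal $I$ inside the radical. The core of the paper is Section~\ref{sec:nucleus}, where we show that $I\subseteq N(A)$. The idea of controlling derivations through small subspaces of a Fischer space is taken from \cite{aut}.

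In Section~\ref{sec:class}, we introduce coordinates on $A/I$. For skeleta of type $S_n$, this follows the coordinatization of groups with triality by Stephen Doro \cite{Doro} and of wreath products by Hall \cite{Hall}. The six exceptional skeleta also occur among the $3$-transposition groups whose Matsuo algebras have Jordan quotients \cite{GMS}.

\subsection{Notation}
The field $k$ has characteristic different from $2$ and $3$, and $\bar k$ is its algebraic closure. All algebras are commutative. We write $L_x$ for multiplication by $x$, and $\partial_{x,y}=[L_x,L_y]$. The letter $\omega$ denotes a primitive cube root of unity.

\section{Preliminaries}
\subsection{Axial algebras}
An \emph{axis} of an algebra $A$ is a non-zero idempotent $a$ such that $A=ka\oplus A_0(a)\oplus A_{1/2}(a)$, where $A_\lambda(a)$ is the $\lambda$-eigenspace of $L_a$, and
\[A_0A_0\subseteq A_0,\qquad A_0A_{1/2}\subseteq A_{1/2},\qquad A_{1/2}A_{1/2}\subseteq ka+A_0.\]
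An algebra generated by axes is \emph{of Jordan type $\half$}. The \emph{Miyamoto involution} $\tau_a$ is the automorphism that negates $A_{1/2}(a)$ and fixes $ka+A_0(a)$. We put $p_a=\half(1-\tau_a)$. A set of axes is \emph{closed} if it is stable under its Miyamoto involutions.

\begin{proposition}\label{prop:basic}
Let $A$ be of Jordan type $\half$.
\begin{enumerate}
\item A closed generating set of axes spans $A$ \cite{HRS}.
\item There is a unique symmetric bilinear form with $(uv,w)=(u,vw)$ and $(a,a)=1$ for every axis $a$. It is invariant under automorphisms \cite{HSS}.
\item (Seress lemma) $L_a$ commutes with $L_u$ for $u\in ka+A_0(a)$. Hence $\partial_{x,a}=\partial_{p_ax,a}$ for all $x$.
\item A subalgebra generated by three axes is Jordan \cite{GS}.
\end{enumerate}
\end{proposition}

We write $R$ for the radical of the form. The algebra is \emph{connected} if it has a generating set of axes on which the graph with edges $(a,b)\neq0$ is connected. For axes $a,b$ and $u\in A$, we have
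\begin{gather}
au=\tfrac14(u-\tau_au)+(a,u)a,\label{eq:mult}\\
\tau_ba-\tau_ab+(4(a,b)-1)(a-b)=0.\label{eq:rel}
\end{gather}
By \eqref{eq:mult}, a subspace of $R$ is an ideal if and only if it is stable under the Miyamoto involutions.

We call a pair of axes $a,b$ \emph{solid} if $\partial_{a,b}$ is a derivation. The next proposition combines \cite[Theorems 1.1 and 1.2]{solid} with the description of $2$-generated algebras in \cite[Section 3]{solid}.

\begin{proposition}\label{prop:solid}
Let $a\neq b$ be axes.
\begin{enumerate}
\item If $(a,b)\neq\frac14$, then the pair $a,b$ is solid.
\item If the pair is solid and $(a,b)\neq0$, then $a$ and $b$ lie on an irreducible curve of axes of $A\otimes\bar k$.
\item If $(a,b)=1$ and $v=2(ab-a)$, then $a_s=a+sv+s^2v^2$ is an axis for all $s\in k$. Moreover $a_1=b$, $v^2=(a-b)^2$ and $\tau_{a_s}a_{s'}=a_{2s-s'}$.
\item If $(a,b)=0$, then $ab\in A_{1/2}(a)\cap A_{1/2}(b)$ and $(ab)^2=0$, and $b-2ab$ is an axis annihilating $a$.
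\end{enumerate}
\end{proposition}

\subsection{$3$-transposition groups and Fischer spaces}
A \emph{$3$-transposition group} is a group generated by a conjugacy class $D$ of involutions in which products of two elements have order at most $3$. Such groups are locally finite \cite{CH}. The \emph{Fischer space} $D$ has as lines the triples $\{d,e,d^e\}$ with $o(de)=3$. Any two points are collinear or have a common neighbour. We write $d\perp e$ if $o(de)=2$, and $S^\perp$ for the set of points $d$ with $d\perp s$ for all $s\in S$. A point outside a line is collinear with $j\in\{0,2,3\}$ of its points, and we then say that it has \emph{type $j$} with respect to that line. We write $\Wr(H,n)$ for the conjugacy class of $(12)$ in $H\wr S_n$.

\begin{proposition}\label{prop:fischer}
Every finite $3$-transposition group with $|D|>1$ has a quotient whose Fischer space is of type $S_3$, $S_n$ $(n\geq5)$, $\Sp_{2m}(2)$ or $O^\pm_{2m}(2)$ $(m\geq3)$, $\SU_m(2)$ $(m\geq4)$, ${}^+\Omega_m^\pm(3)$ $(m\geq6)$, $\Fi_{22}$, $\Fi_{23}$ or $\Fi_{24}$.
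\end{proposition}
\begin{proof}
This is read off from the classification \cite{Fischer,CH}, as listed in \cite[Theorem 5.3]{spectra}. The groups $3^{\bullet h}\colon S_2$, $S_4$, $\SU_3(2)'$ and the two triality groups map onto $S_3$. The two orthogonal spaces of dimension $5$ over $\mathbb F_3$ are of type $O_6^-(2)$ and $\SU_4(2)$.
\end{proof}

We call these Fischer spaces \emph{minimal}. Six of them are \emph{exceptional}, namely those of type $O_6^-(2)$, $\Sp_6(2)$, $O_8^+(2)$, $\SU_4(2)$, ${}^+\Omega_6^-(3)$ and $\SU_5(2)$. Recall that the points of ${}^+\Omega_m^\pm(3)$ are the vectors of norm $1$ up to sign.

\begin{lemma}\label{lem:generate}
Let $D$ be minimal, not of type $S_3$ or $\SU_4(2)$. If $\ell\neq\ell'$ are lines through a point $b$, then $\ell^\perp\cup\ell'^\perp$ generates the subspace $b^\perp$.
\end{lemma}
\begin{proof}
This is clear for $S_n$. In the other cases, we show that $\ell^\perp$ is a maximal subspace of $b^\perp$ and that it determines $\ell$.

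In the classical cases, $\ell^\perp$ spans the orthogonal complement $V$ of the span of $\ell$, so it determines $\ell$. It remains to see that $\langle\ell^\perp\rangle$ is transitive on $b^\perp\setminus\ell^\perp$. In characteristic $2$, the points of this set are represented by the vectors $b+u$, with $u\in V$ non-zero and singular. The transvections of $V$ generate a group that is transitive on these $u$. This includes $V$ of type $O_4^+(2)$ and $\SU_3(2)$, where the groups are $S_3\times S_3$ and $3^{1+2}\colon2$. Over $\mathbb F_3$, we have $\ell=\{b,b+r,b-r\}$ with $r$ singular. The space $V/\langle r\rangle$ has dimension at least $3$, so it is spanned by vectors $u$ of norm $1$. The products of the reflections in $u$ and $u+r$ therefore generate all Eichler transformations with centre $r$ that fix $b$. These are transitive on the vectors $c$ of norm $1$ with $(c,b)=0$ and $(c,r)=1$.

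For the Fischer groups, $\langle b^\perp\rangle$ modulo its centre is $U_6(2)$, $\Fi_{22}$ or $\Fi_{23}$. In it, $\ell^\perp$ generates the maximal subgroup $U_4(3)\colon2$, $O_7(3)$ or $O_8^+(3)\colon S_3$. Moreover, $\langle\ell\rangle\times\langle\ell^\perp\rangle$ is maximal in $\langle D\rangle$ \cite{atlas}. It is thus the normalizer of $\langle\ell^\perp\rangle$, so $\ell^\perp$ determines $\ell$.
\end{proof}

\begin{lemma}\label{lem:large}
A minimal Fischer space that is neither of type $S_n$ nor exceptional contains $\Wr(2^2,4)$ or $\Wr(S_3,4)$.
\end{lemma}
\begin{proof}
In characteristic $2$, the orthogonal sum of the span of a line and a totally singular subspace with at least $8$ vectors contains $\Wr(2^3,3)\cong\Wr(2^2,4)$. Such a sum exists in $O_8^-(2)$ and in $\SU_6(2)$. Every remaining classical space in characteristic $2$, and the space of each Fischer group, contains one of these two. Over $\mathbb F_3$, four orthonormal vectors and a singular vector orthogonal to them span a subspace of type $3^4\colon W(D_4)$, which is $\Wr(S_3,4)$. Such vectors exist unless $m=6$ and the form has an orthonormal basis, which is the case ${}^+\Omega_6^-(3)$.
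\end{proof}

\subsection{Exceptional root systems}\label{sec:roots}
The exceptional spaces are, in the order given above, the Fischer spaces of the reflection groups $W(\Phi)$ for $\Phi=E_6,E_7,E_8,K_5,K_6,U$, see \cite{Cohen1,Cohen2,atlas}. Let $\cO=\Z$ for $E_n$, let $\cO=\Z[\omega]$ for $K_5$ and $K_6$, and let $\cO$ be the Hurwitz order for $U$. Then $\Phi$ is an $\cO^\times$-stable subset of a Hermitian left $\cO$-lattice $\Lambda$. Roots satisfy $\langle\alpha,\alpha\rangle=2$, and $\langle\alpha,\beta\rangle\in\cO^\times\cup\{0\}$ unless they are proportional. The Fischer space is $\Phi/\cO^\times$. We need two facts.
\begin{enumerate}[label=(W\arabic*)]
\item The stabilizer of a root $\alpha$ is generated by the reflections in the roots orthogonal to $\alpha$.
\item $W(\Phi)$ is transitive on $\Phi$, and on the pairs of roots with $\langle\alpha,\beta\rangle=-1$.
\end{enumerate}
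Both are standard for $E_n$, and also for $D_4$. In the other cases, pointwise stabilizers are generated by reflections \cite{Steinberg,BST}. This gives (W1), and (W2) follows from the table below.
\[\begin{array}{c|ccc|cc}
\Phi&|W|&|W_\alpha|&|W_{\alpha,\beta}|&|\Phi|&\#\{\beta\mid\langle\alpha,\beta\rangle=-1\}\\\hline
K_5&51840&192&6&270&32\\
K_6&39191040&51840&648&756&80\\
U&27371520&6912&54&3960&128
\end{array}\]

The Weyl groups, $W(K_5)$, $W(K_6)$ and $G(3,3,4)$ have presentations on generating reflections with relations of two kinds only: the generators are involutions, and certain products of two distinct reflections have order $2$ or $3$ \cite{Coxeter}. For $G(3,3,4)$, the diagram is a triangle $c,y,b$ with a fourth node joined to $b$, and the extra relation is $(c^yb)^3=1$. Finally, $W(U)\cong2\times\SU_5(2)$, and the simple group $\SU_5(2)$ has trivial Schur multiplier \cite{atlas}.

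\section{The standard algebras}\label{sec:standard}
\begin{definition}
An \emph{axis system} is a set $X$ with permutations $\tau_a$ $(a\in X)$ and a symmetric $\tau$-invariant function $\lambda\colon X\times X\to k$ such that
\begin{enumerate}
\item $\tau_a^2=1$, $\tau_aa=a$, $\tau_{\tau_ab}=\tau_a\tau_b\tau_a$ and $\lambda(a,a)=1$;
\item the elements $r(a,b)=\tau_ba-\tau_ab+(4\lambda(a,b)-1)(a-b)$ lie in the radical of the bilinear extension of $\lambda$ to $kX$.
\end{enumerate}
We write $M(X)$ for the quotient of $kX$ by the span of the $r(a,b)$.
\end{definition}

\begin{proposition}\label{prop:MX}
With the product $ab=\frac14(b-\tau_ab)+\lambda(a,b)a$, the space $M(X)$ is an algebra of Jordan type $\half$ in which the elements of $X$ are axes. An algebra spanned by a closed set of axes $X$ is a quotient of $M(X)$.
\end{proposition}
\begin{proof}
The formula is symmetric modulo $r(a,b)$. The span of the $r(a,b)$ is $\tau$-stable and lies in the radical of $\lambda$. So the product is well defined in the second variable, and hence in both.

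The operator $L_a$ is $\half$ on the $(-1)$-eigenspace of $\tau_a$, it fixes $a$, and it kills the $\tau_a$-fixed vectors orthogonal to $a$. Since $\tau_a$ is an automorphism, it only remains to show that $\lambda(a,uv)=0$ for $u,v\in A_0(a)$. Each $L_b$ with $b\in X$ is self-adjoint, so $\lambda(a,uv)=\lambda(au,v)=0$. The last claim follows from \eqref{eq:mult} and \eqref{eq:rel}.
\end{proof}

A class of $3$-transpositions, with $\lambda(a,b)=1,0,\frac14$ for $o(ab)=1,2,3$, is an axis system in which all $r(a,b)$ vanish. Here $M(X)$ is the \emph{Matsuo algebra}.

\begin{definition}
A \emph{cubic trace} on a Moufang loop $H$ is a function $t\colon H\to k$ with $t(1)=3$ and $t(x^{-1})=t(x)$, such that $t(x^{-1}y)$ is unchanged when $x$ and $y$ are both multiplied on the left, or both on the right, by an element of $H$, and such that
\begin{equation}\label{eq:cubic}
t(zx^2)-t(zx^{-1})=t(x)\bigl(t(zx)-t(z)\bigr)\quad\text{for all }x,z\in H.
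\end{equation}
\end{definition}

For a group, the invariance condition says that $t$ is a class function. Examples are the constant function $3$, the trace on subgroups of $\mathrm{SO}_3(k)$, and $1+\mathrm{tr}$ on subgroups of $\mathrm{SL}_2(k)$ or on octonions of norm $1$.

\begin{definition}\label{def:wreath}
Let $H$ be a group and $n\geq3$, or let $H$ be a Moufang loop and $n=3$. Let $t$ be a cubic trace on $H$. Let $X$ consist of the symbols $x_{ij}=(x^{-1})_{ji}$, with $x\in H$ and $i\neq j$ in $\{1,\dots,n\}$. For distinct indices $i,j,l,m$, set
\begin{align*}
\tau_{x_{ij}}y_{ij}&=(xy^{-1}x)_{ij},&\tau_{x_{ij}}y_{jl}&=(xy)_{il},&\tau_{x_{ij}}y_{lm}&=y_{lm},\\
\lambda(x_{ij},y_{ij})&=\tfrac14(1+t(x^{-1}y)),&\lambda(x_{ij},y_{jl})&=\tfrac14,&\lambda(x_{ij},y_{lm})&=0.
\end{align*}
We call $M(X)$ a \emph{wreath algebra}.
\end{definition}

\begin{definition}\label{def:root}
Let $\Phi\subseteq\Lambda$ be an exceptional root system and $H$ a left $\cO$-module. Let $t$ be a cubic trace on the additive group of $H$, with $t=3$ if $\cO\neq\Z$. Extend the Hermitian form to $\Lambda\oplus H$ with radical $H$. Let $X$ be the set of $\cO^\times$-orbits $[\alpha,x]$ on $\Phi\times H$, and set $\tau_vw=w-\langle w,v\rangle v$. Set
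\[\lambda([\alpha,x],[\alpha,y])=\tfrac14(1+t(y-x)),\qquad\lambda([\alpha,x],[\beta,y])=\tfrac14|\langle\alpha,\beta\rangle|^2\quad(\beta\notin\cO^\times\alpha).\]
We call $M(X)$ a \emph{root algebra} of type $\Phi$.
\end{definition}

Both constructions give axis systems. The identities for $\tau$ hold in $H\wr S_n$, in the group with triality of $H$ \cite{Doro}, or in the isometry group of $\Lambda\oplus H$. The invariance of $\lambda$ follows from that of $t$. In both cases, $X$ is fibred over a Fischer space, and $r(a,b)=0$ if $a$ and $b$ lie in different fibres. Otherwise, $r(a,b)$ is supported in one fibre and has coefficient sum $0$, so it is orthogonal to the other fibres. Orthogonality to its own fibre is \eqref{eq:cubic}.

In particular, wreath and root algebras are, as vector spaces, direct sums of copies of
\[kH\big/\bigl\langle\,zx^2-zx^{-1}-t(x)(zx-z)\bigm|x,z\in H\,\bigr\rangle,\]
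with one copy for each point of the Fischer space. Matsuo algebras, wreath algebras and root algebras will be called \emph{standard}.

\begin{example}\label{ex:new}
Let $k$ have characteristic $0$. Let $H=\langle x\rangle$ be infinite cyclic, $t=3$ and $n\geq4$. The wreath algebra is a sum of copies of $k[x]/(x-1)^3$. Put $\xi=\log x$ and $q=\xi^2$. The radical $R$ is spanned by the $\xi_{ij}$ and the $q_{ij}$. The $q_{ij}$ span $R^2$, and $R\cdot R^2=0$.

This algebra is not a quotient of a Matsuo algebra. Otherwise, the ideals inside $R$ would be the submodules for a finite group, so $R=R^2\oplus C$ for an ideal $C$, and $R^2=C^2\subseteq C\cap R^2=0$. It is not Jordan either. Indeed, take the idempotent $e=1_{12}+1_{34}$, and put $w=1_{13}+1_{14}+1_{23}+1_{24}-e$ and $v=q_{13}+q_{24}-q_{14}-q_{23}$. Then $ew=0$ and $ev=v$, but $wv=-\half v$.
\end{example}

\section{Derivations and the Jordan identity}\label{sec:defect}
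In this section, $A$ is any algebra of Jordan type $\half$. Put
\begin{align*}
J(u,v,w;z)&=(\partial_{uv,w}+\partial_{vw,u}+\partial_{wu,v})z,\\
\Psi(x,y;u,v)&=\partial_{x,y}(uv)-(\partial_{x,y}u)v-u(\partial_{x,y}v).
\end{align*}
The map $J$ is symmetric in $u,v,w$, and $A$ is Jordan if and only if $J=0$. Expanding both sides gives
\begin{equation}\label{eq:PsiJ}
\Psi(x,y;u,v)=J(y,u,v;x)-J(x,u,v;y).
\end{equation}

\begin{definition}
The \emph{Jordan nucleus} $N(A)$ is the largest ideal such that $J$ vanishes whenever one of its four arguments lies in it. For an axis $a$, we put $T_a=\{\delta a\mid\delta\in\Der(A)\}$.
\end{definition}

\begin{lemma}\label{lem:tangent}
Let $a$ be an axis.
\begin{enumerate}
\item $J$ vanishes whenever two of its arguments equal $a$.
\item $T_a=\{x\in A_{1/2}(a)\mid\partial_{x,a}\in\Der(A)\}$. The map $x\mapsto4\partial_{x,a}$ is a bijection from $T_a$ to the derivations anticommuting with $\tau_a$, with inverse $\delta\mapsto\delta a$.
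\item $J$ vanishes whenever one argument equals $a$ and another lies in $T_a$.
\item If $b$ is an axis with $(a,b)=0$, then $p_aT_b\subseteq T_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $u\in A_\lambda(a)$ and $v\in A_\mu(a)$, we have
\[J(a,a,u;v)=(1-2\lambda)\partial_{a,u}v,\qquad J(a,u,v;a)=(L_a-L_a^2-(\lambda-\mu)^2)(uv).\]
These vanish by the Seress lemma and the fusion law.

(ii) For a derivation $\delta$, the relation $a^2=a$ gives $x=\delta a\in A_{1/2}(a)$. Replacing $\delta$ by $\half(\delta-\tau_a\delta\tau_a)$ does not change $x$. After this replacement, $\delta$ only connects eigenspaces of $L_a$ whose eigenvalues differ by $\half$. So $\partial_{x,a}=[[\delta,L_a],L_a]=\frac14\delta$. Conversely, $4\partial_{x,a}a=x$ for all $x\in A_{1/2}(a)$.

(iii) Let $x=\delta a$. Applying $\delta$ to the identities in (i) gives $J(x,a,u;v)=0$ and $J(x,u,v;a)+J(a,u,v;x)=0$. The last two terms are equal by \eqref{eq:PsiJ}.

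(iv) Let $x\in T_b$. We must show that $\partial_{x,a}$ is a derivation. First suppose $ab=0$. Then $\tau_a$ preserves $T_b$, so we may assume $x=p_ax$. In that case $4\partial_{x,b}a=-x$, so $x\in T_a$.

In general, write $a=a'+2n$ with $n=ab$, so that $a'$ is an axis annihilating $b$. We have $n=\half p_ba\in T_b$, because the pair $a,b$ is solid. Put $\delta=\partial_{x,b}$. Since $\delta n\in kb+A_0(b)$, we get $[\delta,\partial_{n,b}]=\partial_{\delta n,b}+\partial_{n,\delta b}=\frac14\partial_{n,x}$. So $\partial_{x,n}$ is a derivation, and so is $\partial_{x,a}=\partial_{x,a'}+2\partial_{x,n}$.
\end{proof}

\begin{lemma}\label{lem:nucleus}
Let $M$ be an ideal such that $\partial_{m,c}$ is a derivation for all $m\in M$ and all axes $c$. Then $M\subseteq N(A)$.
\end{lemma}
\begin{proof}
Let $m\in M$ and $u,v\in A$ be eigenvectors for an axis $c$. By \eqref{eq:PsiJ}, $J$ takes the same value on all orderings of $m,c,u,v$, so it suffices to find one ordering on which it vanishes. By Lemma~\ref{lem:tangent}, we may assume that $m\in A_0(c)$ and that $u,v\notin kc$. If $u\in A_0(c)$, then $J(c,m,u;v)=\partial_{mu,c}v=0$, and similarly if $v\in A_0(c)$. If $u,v\in A_{1/2}(c)$, then $J(m,u,v;c)=-m(c(uv))=0$.
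\end{proof}

For $M=A$, this is the theorem of \cite{solid} that $A$ is Jordan if all pairs of axes are solid.

\section{The skeleton}\label{sec:skeleton}
From now on, $A$ is connected, generated by finitely many axes, and not Jordan. We let $X$ be the set of \emph{all} its axes and put $G=\langle\tau_a\mid a\in X\rangle$.

\begin{lemma}\label{lem:classes}
Suppose that the pair $a,b$ is solid with $(a,b)\neq0$, and that the pair $a,c$ is not solid. Then the pair $b,c$ is not solid.
\end{lemma}
\begin{proof}
Work over $\bar k$, and take an irreducible curve $C$ of axes through $a$ and $b$. The points $e\in C$ for which the pair $e,c$ is not solid form a non-empty open set $C_0$. We have $(e,c)=\frac14$ on $C_0$, hence on $C$. In particular, $(b,c)=\frac14$.

If the pair $b,c$ were solid, the same argument applied to a curve through $c$ and $b$ would give $(e,b)=\frac14$ for all $e\in C_0$. This would then hold for all $e\in C$, contradicting $(b,b)=1$.
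\end{proof}

\begin{proposition}\label{prop:skeleton}
There are a minimal Fischer space $D$ and a surjection $X\to D$, $a\mapsto\bar a$, with $\overline{\tau_ab}=\bar b^{\,\bar a}$, such that $(a,b)=0$ if $\bar a\perp\bar b$, and $(a,b)=\frac14$ if $\bar a$ and $\bar b$ are collinear.
\end{proposition}
\begin{proof}
Consider the equivalence relation on $X$ generated by the solid pairs with $(a,b)\neq0$. By Lemma~\ref{lem:classes}, the pairs in a product $P\times Q$ of two classes are either all solid or all non-solid. In the second case, we call $P$ and $Q$ adjacent; then $P\neq Q$, and the form is $\frac14$ on $P\times Q$. On distinct non-adjacent classes, the form is $0$. Adjacent classes exist because $A$ is not Jordan.

The adjacency graph is connected. Indeed, let $X_0$ be the closure of a connected generating set. It is again connected, and it spans $A$, so every axis is non-orthogonal to some element of $X_0$.

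Let $a\in P$ and $b\in Q$. The map $\tau_a$ permutes the classes and fixes $P$. If $(a,b)=0$, then $(b,\tau_ab)=1$, so $\tau_a$ fixes $Q$. If $P$ and $Q$ are adjacent, then $\tau_ab=\tau_ba$ by \eqref{eq:rel}. The class of this axis therefore depends only on $P$ and $Q$, and it is adjacent to both. So $\tau_a$ induces a permutation $\sigma_P$ of the classes that depends only on $P$.

If $\sigma_P=\sigma_Q$ and $S$ is adjacent to $P$, then $S$ is adjacent to $Q$ and $\sigma_SP=\sigma_SQ$, so $P=Q$. Hence the $\sigma_P$ form a conjugacy class of $3$-transpositions, in which collinearity is adjacency.

This class is finite. To see this, let $X_1$ be the closure of a finite generating set. By local finiteness, $X_1$ meets finitely many classes. For $a$ in any other class, the functional $(a,\cdot)$ is constant, equal to $0$ or $\frac14$, on each of those classes. This leaves finitely many possible functionals. Two axes $a,a'$ with the same functional satisfy $(a,a')=1$, so they are equivalent.

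Now pass to a quotient as in Proposition~\ref{prop:fischer}. This preserves the order of a product of two transpositions with distinct images.
\end{proof}

We fix such a map and call $D$ the \emph{skeleton}. If $\bar c$ and $\bar y$ are collinear, then $y'=\tau_cy=\tau_yc$, and we call $\ell=\{c,y,y'\}$ a \emph{line of axes}. Its Miyamoto involutions generate a group $S_\ell\cong S_3$, and the form is non-degenerate on the span of $\ell$.

It follows that $G$ is transitive on $X$. Also, $\tau_a$ determines $a$: if $\tau_a=\tau_{a'}$, then $\bar a=\bar a'$, and $\tau_ba=\tau_ba'$ for $\bar b$ collinear with $\bar a$. Finally, axes with $(a,a')=1$ lie over the same point.

\begin{definition}
Let $I$ be the span of the products $ab$ with $\bar a\perp\bar b$. For $b\in X$, put
\[\Gamma_b=\{a\in X\mid\bar a\perp\bar b,\ ab=0\},\qquad Y_{ab}=I\cap T_a\cap T_b\quad(a\in\Gamma_b).\]
\end{definition}

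The set $\Gamma_b$ is closed, and it maps onto $\bar b^\perp$ by Proposition~\ref{prop:solid}(iv). By Lemma~\ref{lem:tangent}(iv), we have $Y_{ab}=p_a(I\cap T_b)$.

\begin{lemma}\label{lem:I}
The space $I$ is an ideal contained in $R$, and it is the sum of the spaces $Y_{ab}$.
\end{lemma}
\begin{proof}
Let $\bar a\perp\bar b$ and $x=ab$. Then $4x=b-\tau_ab$ is a difference of two axes over $\bar b$, so $x$ is orthogonal to all axes not over $\bar b$. By symmetry, it is orthogonal to all axes not over $\bar a$. So $I\subseteq R$, and $I$ is an ideal because it is $G$-stable.

We have $x=\half p_ab\in T_a$. The axis $b'=b-2x$ lies over $\bar b$, annihilates $a$, and satisfies $\partial_{a,b}b'=\half x$. Hence $x\in Y_{ab'}$.
\end{proof}

\section{Products of orthogonal axes}\label{sec:nucleus}
We now prove that $I\subseteq N(A)$. If $D$ is a single line, then $I=0$, so we exclude that case.

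\subsection{Reduction to lines}
We say that a linear map $\delta$ is a \emph{derivation at $y$} if $[\delta,L_y]=L_{\delta y}$. If moreover $\delta$ commutes or anticommutes with an automorphism $\tau$, then $\delta$ is also a derivation at $\tau y$. For a line of axes $\ell$, put
\[N_\ell=\{m\in I\mid\partial_{m,c}\text{ is a derivation at }y\text{ for all }c,y\in\ell\}.\]

\begin{lemma}\label{lem:reduce}
If $N_\ell=I$ for every line of axes $\ell$, then $I\subseteq N(A)$.
\end{lemma}
\begin{proof}
Let $\delta=\partial_{m,c}$ with $m\in I$ and $c\in X$. By Lemma~\ref{lem:nucleus}, it suffices to show that $\delta$ is a derivation at each $y\in X$. This holds by assumption if $\bar y$ is collinear with $\bar c$.

Otherwise, choose $y_1$ with $\bar y_1$ collinear with both $\bar c$ and $\bar y$, and put $y_2=\tau_{y_1}y$. Then $\bar y_2$ is collinear with $\bar c$ and $\bar y_1$. So $\delta$ is a derivation at $y_1$ and $y_2$, and $h=\delta y_1$ lies in $I\cap A_{1/2}(y_1)$. By assumption, $\delta_1=4\partial_{h,y_1}$ is also a derivation at $y_1$ and $y_2$, and it anticommutes with $\tau_{y_1}$. The difference $\delta-\delta_1$ kills $y_1$, so it commutes with $L_{y_1}$ and hence with $\tau_{y_1}$. Thus both $\delta_1$ and $\delta-\delta_1$ are derivations at $\tau_{y_1}y_2=y$.
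\end{proof}

\begin{lemma}\label{lem:Nl}
Let $\ell=\{c,y,y'\}$ be a line of axes.
\begin{enumerate}
\item $N_\ell$ is $S_\ell$-stable. If $m\in I$ and $p_cm,p_ym\in N_\ell$, then $m\in N_\ell$.
\item $I\cap T_c\subseteq N_\ell$.
\item If $\bar b\perp\bar c$, then $p_c(I\cap T_b)\subseteq N_\ell$. In particular, $I\cap T_b\subseteq N_\ell$ if $\bar b$ has type $0$ with respect to $\bar\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability is clear, and $N_\ell$ contains the $S_\ell$-fixed vectors of $I$ by the Seress lemma. In (i), $m$ is congruent modulo $N_\ell$ to its average over $S_\ell$, so $m\in N_\ell$.

For (ii), let $x\in I\cap T_c$. Then $\partial_{x,c}$ is a derivation. By Lemma~\ref{lem:tangent} and \eqref{eq:PsiJ}, the map $\partial_{x,y}$ is a derivation at $y$ and at $c$. It anticommutes with $\tau_y$, so it is also a derivation at $y'=\tau_yc$. The same applies to $\partial_{x,y'}$. Item (iii) follows from (i), (ii) and Lemma~\ref{lem:tangent}(iv).
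\end{proof}

\begin{lemma}\label{lem:closure}
Let $b\in X$, let $V\subseteq I$ be a subspace, and put $\Gamma=\{a\in\Gamma_b\mid Y_{ab}\subseteq V\}$. Call $d\in\bar b^\perp$ \emph{full} if $\Gamma$ contains all elements of $\Gamma_b$ over $d$. Then $\Gamma$ is closed, and the full points form a subspace that is stable under conjugation by the image of $\Gamma$.
\end{lemma}
\begin{proof}
For $a,a'\in\Gamma$, we have $Y_{\tau_aa',b}=\tau_aY_{a'b}\subseteq Y_{a'b}+p_aY_{a'b}\subseteq Y_{a'b}+Y_{ab}$. So $\Gamma$ is closed. The rest follows because $\tau_a$ preserves $\Gamma_b$.
\end{proof}

Fix a line of axes $\ell=\{c,y,y'\}$. Types of points will be taken with respect to $\bar\ell$. We call $b$ \emph{settled} if $Y_{ab}\subseteq N_\ell$ for all $a\in\Gamma_b$. By Lemma~\ref{lem:I}, we have $N_\ell=I$ once all axes are settled.

Axes of type $0$ are settled by Lemma~\ref{lem:Nl}. If $\bar b\in\bar\ell$, then all points of $\bar b^\perp$ have type $0$ or $2$. Since $Y_{ab}=Y_{ba}$, it therefore suffices to settle the axes of types $2$ and $3$. For collinear points $d,e$, we write $\overline{de}$ for the line joining them, and we abbreviate $\overline{\bar b\bar c}$ to $\overline{bc}$.

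\subsection{Skeleta not of type $\SU_4(2)$}
\begin{proposition}\label{prop:generic}
If $D$ is not of type $\SU_4(2)$, then $N_\ell=I$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:closure} with $V=N_\ell$. Let $\bar b$ have type $2$, say $\bar b\perp\bar c$. If $a\in\Gamma_b$ and $\bar a\perp\bar y$, then $p_cY_{ab}$ and $p_yY_{ab}$ lie in $N_\ell$, so $Y_{ab}\subseteq N_\ell$. Thus the points of $\overline{by}^{\,\perp}$ are full, and so are those of $\overline{by'}^{\,\perp}$. By Lemma~\ref{lem:generate}, $b$ is settled.

Now let $\bar b$ have type $3$. The points of $\overline{bc}^{\,\perp}$ and $\overline{by}^{\,\perp}$ have type $0$ or $2$. They are full because $Y_{ab}=Y_{ba}$, and Lemma~\ref{lem:generate} applies again.
\end{proof}

\subsection{Skeleta of type $\SU_4(2)$}
Lemma~\ref{lem:generate} fails here, and we need an additional computation. We extend scalars to $\bar k$ when we take eigenspaces.

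\begin{lemma}\label{lem:criterion}
Let $\ell=\{c,y,y'\}$ be any line of axes, and put $\rho=\tau_c\tau_y$.
\begin{enumerate}
\item Let $x\in I$ with $\rho x=\omega x$. Then $x\in N_\ell$ if and only if $xu=0$ for all $u$ orthogonal to $\ell$ with $\rho u=\omega u$.
\item The derivations with image in $I$ do not contain the sign representation of $S_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $u$ lies in the span of $\ell$, then $\Psi(x,c;y,u)=0$ by Proposition~\ref{prop:basic}(iv). The orthogonal complement of $\ell$ contains $I$, and on it $L_c$ acts as $\frac14(1-\tau_c)$, and similarly for $y$ and $y'$. Put $x'=\tau_cx$, so that $\tau_yx=\omega x'$ and $\tau_{y'}x=\omega^2x'$. From $cy=\frac14(c+y-y')$, we get $16\,\partial_{x,c}y=\omega^2x'-\omega x$. For $u$ orthogonal to $\ell$ with $\rho u=\omega^wu$, we have
\[16[\partial_{x,c},L_y]u=[[L_x,\tau_c],\tau_y]u=(\omega^w+\omega^{-w-1})xu-(\omega^w+\omega^{1-w})x'u.\]
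Hence $16\,\Psi(x,c;y,u)$ equals $0$, $3\omega\,xu$ or $-3\omega^2\tau_c(x\,\tau_cu)$ according as $w=0$, $1$ or $-1$. The resulting condition is the same for every ordered pair of distinct axes in $\ell$.

(ii) Suppose that $\delta$ anticommutes with $\tau_c$, $\tau_y$ and $\tau_{y'}$. Applying $\delta$ to $4cy=c+y-y'$ and using \eqref{eq:mult} gives $\delta c+\delta y+2\delta y'=\delta c+\delta y-\delta y'$. So $\delta y'=0$, and $\delta=0$ by Lemma~\ref{lem:tangent}(ii).
\end{proof}

We will use the following facts, which are immediate from the unitary geometry. For a point $d$, the subspace $d^\perp$ is the Fischer space of $W(D_4)$. Its proper subspaces containing a line are lines and dual affine planes. So it is generated by any two disjoint lines, and also by a line together with three mutually orthogonal points. For a line $\bar\ell$, the set $\bar\ell^\perp$ is a line. For an affine plane $\pi$, the set $\pi^\perp$ is empty.

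\begin{lemma}\label{lem:vertical}
Let $\bar b$ have type $3$. Then $\Gamma_b$ contains a line of axes $\ell'$, all of type $3$, with the following property. For $a\in\ell'$ and $x\in Y_{ab}$, the components of $x$ in the $\omega$- and $\omega^2$-eigenspaces of $\rho=\tau_c\tau_y$ lie in $N_\ell$.
\end{lemma}
\begin{proof}
\emph{Step 1: a subgroup.} Choose $z\in\Gamma_c$ over a point of $\bar\ell^\perp$. Its $S_\ell$-orbit has one or three elements. In the second case, the three differences are, up to sign, conjugates of $z-\tau_yz=4yz$, so they have square zero. All products of these differences then vanish. By Proposition~\ref{prop:solid}(iii), applied twice, the barycentre of the orbit is an axis. Replacing $z$ by it, we may assume that $z$ annihilates $\ell$.

The point $\bar z$ is collinear with $\bar b$. So $\tau_c,\tau_y,\tau_b,\tau_z$ satisfy the defining relations of $G(3,3,4)$, and the $18$ reflections of this group act as Miyamoto involutions. For $i\neq j$, let $\ell_{ij}$ be the line of axes given by the reflections that interchange the coordinates $i$ and $j$. We number the coordinates so that $\ell=\ell_{12}$ and $b\in\ell_{24}$. Lines with disjoint indices annihilate each other. We take $\ell'=\ell_{13}$, and we let $B$ be the span of the $18$ axes.

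The diagonal subgroup $3^3$ decomposes $A$ into weight spaces. The weights are the vectors $n\in(\Z/3)^4$ modulo $(1,1,1,1)$, and we write $e_i$ for the standard basis. An element $\rho_{ij}$ of order $3$ in $S_{\ell_{ij}}$ acts on weight $n$ as $\omega^{n_i-n_j}$, and we may take $\rho_{12}=\rho$. The span of $\ell_{ij}$ has weights $0$ and $\pm(e_i-e_j)$.

\emph{Step 2: weights.} Let $a\in\ell_{13}$, $x\in Y_{ab}$ and $\delta=4\partial_{x,b}$. Then $\delta b=x=-\delta a$, and $\delta$ anticommutes with $\tau_a$ and $\tau_b$. By Lemma~\ref{lem:criterion}(ii), the weights of $\delta$ satisfy $n_1\neq n_3$ and $n_2\neq n_4$. Such a weight has the form $e_p-e_q$, or the form $e_i+e_j$ with $i\in\{1,3\}$ and $j\in\{2,4\}$.

A vector of weight $e_p-e_q$ generates the regular representation of a subgroup $S_3$ permuting $p$, $q$ and a third coordinate. This is excluded by Lemma~\ref{lem:criterion}(ii). So
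\[\delta=\delta_{12}+\delta_{14}+\delta_{32}+\delta_{34},\]
where $\delta_{ij}$ has weight $e_i+e_j$. Since $x=-\delta a$, the weights of $x$ satisfy $n_2\neq n_4$. Since $x=\delta b$, they are therefore among the same four weights.

Checking on $A_0(b)$ and $A_{1/2}(b)$, we also find that
\begin{equation}\label{eq:Lx}
xu=-\half\delta\tau_bu\quad\text{whenever }(u,b)=0.
\end{equation}

\emph{Step 3: a vanishing rule.} Let $\{i,j,m,m'\}=\{1,2,3,4\}$, and let $\varepsilon$ be a derivation of weight $e_i+e_j$ with image in $I$. We claim that $\varepsilon u=0$ if $u$ is orthogonal to $B$ and has a weight $n$ with $n_i-n_m=1$.

The derivation $\varepsilon$ is an eigenvector of $\rho_{jm'}$ with eigenvalue $\omega$. So it is a linear combination of its components $\varepsilon'=\half(\varepsilon-\tau_{b'}\varepsilon\tau_{b'})$ for $b'\in\ell_{jm'}$. The element $x'=\varepsilon'b'$ satisfies $\rho_{im}x'=\omega x'$, and it lies in $N_{\ell_{im}}$ by Lemma~\ref{lem:Nl}(iii). Lemma~\ref{lem:criterion}(i) gives $x'\,\tau_{b'}u=0$. Hence $\varepsilon'u=0$ by \eqref{eq:Lx}, applied to $x'$ and $b'$.

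\emph{Step 4: conclusion.} The $\omega$-component $x_1$ of $x$ has weight $e_1+e_4$. By Lemma~\ref{lem:criterion}(i), we must show that $x_1u=0$ for $u$ orthogonal to $\ell$ and of a weight $n$ with $n_1-n_2=1$. The form pairs the weight spaces of $B$ of weights $n$ and $-n$ non-degenerately. So we may assume that $u\in B$ or that $u$ is orthogonal to $B$.

If $u\in B$, then $n$ is one of $e_1-e_3$, $e_1-e_4$, $e_3-e_2$, $e_4-e_2$. By \eqref{eq:mult}, $x_1u$ lies in the $G(3,3,4)$-module generated by $x$. All weights of that module have the form $e_p+e_q$ with $p\neq q$. In none of the four cases does $n+e_1+e_4$ have this form, so $x_1u=0$.

If $u$ is orthogonal to $B$, then $x_1u$ is the $\omega^2$-component of $xu=-\half\delta v$, where $v=\tau_bu$. The weight $n'$ of $v$ satisfies $n'_1-n'_4=1$, so $\delta_{12}v=0$ by Step 3. The other three terms can contribute only as follows:
\begin{itemize}
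\item $\delta_{14}v$ if $n'_1-n'_2=1$;
\item $\delta_{32}v$ if $n'_1=n'_2$, and then $n'_2-n'_4=1$;
\item $\delta_{34}v$ if $n'_1-n'_2=-1$, and then $n'_4-n'_2=1$.
\end{itemize}
In each case, the term vanishes by Step 3. So $x_1\in N_\ell$. Replacing $\omega$ by $\omega^2$ throughout deals with the other component.
\end{proof}

\begin{proposition}\label{prop:SU4}
If $D$ is of type $\SU_4(2)$, then $N_\ell=I$.
\end{proposition}
\begin{proof}
Let $\bar b$ have type $3$. The lines $\overline{bc}^{\,\perp}$ and $\overline{by}^{\,\perp}$ are disjoint, so they generate $\bar b^\perp$. Let $s$ be the projection of $I$ onto its sign component for $S_\ell$, so that $s=sp_c=sp_y$. By Lemma~\ref{lem:Nl}(iii), the points of both lines are full for $V=s^{-1}(N_\ell)$. Hence $sY_{ab}\subseteq N_\ell$ for all $a\in\Gamma_b$. Together with Lemma~\ref{lem:vertical}, this gives $Y_{ab}\subseteq N_\ell$ for $a\in\ell'$.

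Now apply Lemma~\ref{lem:closure} with $V=\{m\in I\mid p_cm\in N_\ell\}$. The line $\overline{bc}^{\,\perp}$ is full, and the image of $\Gamma$ also contains the line $\bar\ell'$, which is disjoint from it. So $\Gamma$ maps onto the connected space $\bar b^\perp$, and all points are full. The same holds with $y$ in place of $c$. By Lemma~\ref{lem:Nl}(i), $b$ is settled.

Next, let $\bar b$ have type $2$, say $\bar b\perp\bar c$, and take $V=N_\ell$. The points of $\overline{by}^{\,\perp}$ are full, as in Proposition~\ref{prop:generic}. So are all points of type $3$ in $\bar b^\perp$, by what we just proved. Take a totally isotropic projective line through $\bar b$ that does not contain $\bar c$. Each point of $\bar\ell$ is orthogonal to exactly one of its five points. So it contains a point of $\overline{by}^{\,\perp}$ and at least two points of type $3$. Thus the full points include a line and three mutually orthogonal points, and $b$ is settled.
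\end{proof}

We can now draw the conclusion of this section.

\begin{theorem}\label{thm:nucleus}
We have $I\subseteq N(A)$. If $I\neq0$, then $A/R$ is a Jordan algebra.
\end{theorem}
\begin{proof}
The inclusion follows from Lemma~\ref{lem:reduce} and Propositions~\ref{prop:generic} and~\ref{prop:SU4}.

Suppose $I\neq0$. Then $I\cap A_{1/2}(c)\neq0$ for some axis $c$, and hence for every axis. Let $j$ be a value of $J$, and let $x\in I\cap A_{1/2}(c)$. The derivation $4\partial_{x,c}$ maps $A$ into $N(A)$, so it kills all values of $J$. Applying it to $cj=\frac14(j-\tau_cj)+(c,j)c$ gives $xj=(c,j)x$.

For a line of axes $\ell$, take a non-trivial irreducible $S_\ell$-submodule of $I$. The $(-1)$-eigenspaces of the three involutions either coincide or are three distinct lines in a plane. They are eigenspaces for $L_j$, so $(c,j)$ is the same for all $c\in\ell$. Hence $(c,j)$ does not depend on $c\in X$.

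The values of $J$ are spanned by the elements $j=J(c,u,v;w)$ with $c\in X$. The operator $J(c,u,v;\cdot)$ is skew-adjoint, so $(c,j)=-(J(c,u,v;c),w)=0$. Thus all values of $J$ lie in $R$.
\end{proof}

\section{Classification}\label{sec:class}
In this section, up to Theorem~\ref{thm:main}, we replace $A$ by $A/I$ and $X$ by its image. Since $I\subseteq R$, the form and the map $X\to D$ descend, and $\tau_a$ still determines $a$. We now have
\begin{equation}\label{eq:C}
\tau_ab=b\ \text{ if }\bar a\perp\bar b,\qquad\tau_ab=\tau_ba\ \text{ if }\bar a,\bar b\text{ are collinear}.
\end{equation}
So for $\bar a\neq\bar b$, the products $\tau_a\tau_b$ and $\bar a\bar b$ have the same order. By Proposition~\ref{prop:MX}, it suffices to identify the axis system $X$.

\begin{lemma}\label{lem:matsuo}
Suppose that any two axes $a,b$ in some fibre satisfy $\tau_ab=\tau_ba$, or satisfy both $\tau_ab=b$ and $\tau_ba=a$. Then $M(X)$ is a Matsuo algebra.
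\end{lemma}
\begin{proof}
By transitivity and \eqref{eq:C}, the hypothesis holds for all pairs in $X$. So the $\tau_a$ are $3$-transpositions. For $a\neq b$, \eqref{eq:rel} gives $(a,b)=\frac14$ in the first case and $(a,b)=0$ in the second.
\end{proof}

\subsection{Skeleta of type $S_n$}
The first part of the next lemma is due to Doro and Hall \cite{Doro,Hall}. We include the short argument.

\begin{lemma}\label{lem:wreath}
Let $X'\subseteq X$ be closed, with an equivariant surjection onto the transpositions of $S_n$, $n\geq3$, for which \eqref{eq:C} holds. Then $X'$ is an axis system as in Definition~\ref{def:wreath}.
\end{lemma}
\begin{proof}
Choose axes over the Coxeter generators. Their Miyamoto involutions define an action of $S_n$ on $X'$. Let $H$ be the fibre over $(12)$, and let $1\in H$ be the chosen axis. The pointwise stabilizer of $\{1,2\}$ acts trivially on $H$. So we can define $x_{ij}=wx$ for any $w\in S_n$ with $w(1)=i$ and $w(2)=j$. Define $x^{-1}$ and $xy$ by
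\[x_{ij}=(x^{-1})_{ji},\qquad\tau_{x_{ij}}y_{jl}=\tau_{y_{jl}}x_{ij}=(xy)_{il}.\]
Then $1$ is neutral, and $x^{-1}(xy)=y=(yx)x^{-1}$ because the $\tau_a$ are involutions. So $H$ is a loop.

Applying $\tau_{x_{12}}$ to the line $\{y_{23},z_{31},(yz)_{21}\}$ shows that $(yz)_{21}$ is sent to $((xy)(zx))_{12}$. This image depends only on $x$ and $yz$. That gives the Moufang identity $(xy)(zx)=(x(yz))x$, and also $\tau_{x_{12}}y_{12}=(xy^{-1}x)_{12}$. If $n\geq4$, then $\tau_{x_{12}}$ and $\tau_{z_{34}}$ commute, and evaluating on $y_{23}$ gives associativity.

The form has the required values on different fibres, by \eqref{eq:rel}. The value $(x_{ij},y_{ij})$ does not depend on $i$ and $j$. By $G$-invariance, it is unchanged under left and right multiplications. So it equals $\frac14(1+t(x^{-1}y))$, where $t(x)=4(1_{12},x_{12})-1$. Pairing \eqref{eq:rel} for $a=1_{12}$ and $b=x_{12}$ with $(z^{-1})_{12}$ gives \eqref{eq:cubic}.
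\end{proof}

\subsection{The other non-exceptional skeleta}
\begin{proposition}\label{prop:large}
If $D$ is neither of type $S_n$ nor exceptional, then $M(X)$ is a Matsuo algebra.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:large}, $D$ contains $\Wr(H_0,4)$, where $H_0$ is $2^2$ or $S_3$. Apply Lemma~\ref{lem:wreath} to the preimage of this subspace, choosing the axes over the standard transpositions. We obtain a group $H$ with a surjection $H\to H_0$, whose kernel $H_1$ is a fibre of $X\to D$.

If the image of $g\in H$ has order $m\in\{2,3\}$, then \eqref{eq:C} for $1_{12}$ and $g_{12}$ gives $g^m=1$. So every element over an involution inverts $H_1$, and a product $g$ of two such elements centralizes $H_1$. We can choose $g$ with image of order $m=2$ if $H_0=2^2$, and of order $m=3$ if $H_0=S_3$. Then $x^m=(gx)^m=1$ for all $x\in H_1$. So $H_1$ is abelian of exponent dividing $m$, and Lemma~\ref{lem:matsuo} applies.
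\end{proof}

\subsection{Exceptional skeleta}
Let $\Phi$ be exceptional or of type $D_4$, and suppose that $\Phi/\cO^\times$ is a subspace of $D$. A \emph{section} over $\Phi$ is a homomorphism $W(\Phi)\to G$ that sends each reflection to $\tau_a$ for an axis $a$ over it. If $\Phi\neq U$, then a section exists: by \eqref{eq:C}, any axes over the generators satisfy the presentations recalled in Section~\ref{sec:roots}.

\begin{lemma}\label{lem:root}
Given a section over $\Phi$, the preimage of $\Phi/\cO^\times$ in $X$ is as in Definition~\ref{def:root}, except that $t$ is only known to be an $\cO^\times$-invariant cubic trace.
\end{lemma}
\begin{proof}
Let $H$ be the fibre over a root $\alpha_0$, and let $0\in H$ be the axis given by the section. By (W1), (W2) and \eqref{eq:C}, we can define $[w\alpha_0,x]=wx$ for $w\in W(\Phi)$ and $x\in H$. The rule $[u\alpha,ux]=[\alpha,x]$ defines an action of $\cO^\times$ on $H$. By (W2), the rule
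\[\tau_{[\alpha,x]}[\beta,y]=[\alpha+\beta,x+y]\qquad(\langle\beta,\alpha\rangle=-1)\]
defines an operation on $H$ that does not depend on $\alpha$ and $\beta$.

This operation has neutral element $0$ and bijective translations, and it is commutative by \eqref{eq:C}. Let $\alpha,\beta,\gamma$ be a basis of a subsystem $A_3$ with $\alpha\perp\gamma$. Since $\tau_{[\alpha,x]}$ and $\tau_{[\gamma,z]}$ commute, we get $x+(z+y)=z+(x+y)$. So $H$ is an abelian group. Replacing $(\alpha,\beta)$ by $(u\alpha,u\beta)$ shows that units act additively. Since $\tau_{[\alpha,x]}^2=1$, the unit $-1$ acts as negation. Rescaling $\alpha$ now gives
\begin{equation}\label{eq:refl}
\tau_{[\alpha,x]}[\beta,y]=[\beta-\langle\beta,\alpha\rangle\alpha,\ y-\langle\beta,\alpha\rangle x]
\end{equation}
for all non-proportional roots $\alpha,\beta$.

Suppose that $\omega\in\cO^\times$ has order $3$. In a subsystem of type $G(3,3,3)$, there are roots with $\langle\gamma,\alpha\rangle=\langle\gamma,\beta\rangle=1$ and $\langle\beta,\alpha\rangle=-\omega$. Put $a=[\alpha,x]$, $b=[\beta,0]$ and $c=[\gamma,0]$. By \eqref{eq:refl}, the identity $\tau_a\tau_bc=\tau_{\tau_ab}\tau_ac$ reads $\omega^2x=-x-\omega x$. If $\cO\neq\Z$, then $\cO$ is additively the root lattice $A_2$ or $D_4$, with the units as roots. It is therefore presented by the units, subject to the relations $u+(-u)=0$ and $u+u\omega+u\omega^2=0$. Hence $H$ is an $\cO$-module.

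Every axis in the fibre of $a$ has the form $\tau_bc$, with $b$ and $c$ in two other fibres. So the identity $\tau_a\tau_bc=\tau_{\tau_ab}\tau_ac$ extends \eqref{eq:refl} to proportional roots. The statement about $t$ follows as in Lemma~\ref{lem:wreath}.
\end{proof}

\begin{lemma}\label{lem:constant}
In Lemma~\ref{lem:root}, suppose that $\cO\neq\Z$ and that $t$ is not constant. Then all elements of $H$ have order at most $3$, and $M(X)$ is a Matsuo algebra.
\end{lemma}
\begin{proof}
It suffices to consider finitely generated submodules on which $t$ is not constant, so assume that $H$ is finitely generated. Translations by $H$ are induced by elements of $G$, so $H$ acts faithfully on the $\bar k$-span $E$ of the fibre. Write $t(x)=1+\zeta_x+\zeta_x^{-1}$. By \eqref{eq:rel}, the operator $\hat x$ of $x$ satisfies
\[(\hat x-1)(\hat x-\zeta_x)(\hat x-\zeta_x^{-1})=0.\]
So $E$ is finite-dimensional, and it is a sum of generalized eigenspaces for characters $\chi$ of $H$. The set of these characters is stable under $\omega$. We have $\chi(x)\in\{1,\zeta_x^{\pm1}\}$. If $\zeta_x\neq1$, then $\chi(x)\neq1$ for some $\chi$, since otherwise $\hat x=1$.

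Suppose that $\zeta=\zeta_x$ has order greater than $3$, and that $\chi(x)\neq1$. The values of $\chi$ on $x,\omega x,\omega^2x$ have product $1$, so they are $1,\zeta,\zeta^{-1}$ in some order. Then $(1-\omega)x$ has both $\zeta^{\pm1}$ and $\zeta^{\mp2}$ as eigenvalues, which is impossible. So every $\zeta_x$ has order at most $3$.

Let $H_1$ be the common kernel of the characters. Take $u\in H_1$ and $g\notin H_1$, so that $t(g+u)=t(g)$. If $\zeta_g$ has order $3$, then $g$ and $g+u$ have order $3$. So the unipotent operator $\hat u$ has order dividing $3$, and $u=0$. If $\zeta_g=-1$, then each $\chi$ is trivial on some $h\in\{g,\omega g,\omega^2g\}$. The relation $(\hat x-1)(\hat x+1)^2=0$ for $x=h$ and $x=h+u$ shows that $u$ acts trivially on the generalized $\chi$-eigenspace. Again $u=0$.

So $H_1=0$, and each $x$ has the same order as $\zeta_x$. Now Lemma~\ref{lem:matsuo} applies.
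\end{proof}

\begin{proposition}\label{prop:exceptional}
If $D$ is exceptional, then $M(X)$ is a root algebra or a Matsuo algebra.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:root} and~\ref{lem:constant}, it remains to find a section when $D$ is of type $\SU_5(2)$ and $M(X)$ is not a Matsuo algebra. Applying these lemmas to a subspace of type $\SU_4(2)$ shows that $(a,b)=1$ for any two axes in a fibre. By Proposition~\ref{prop:solid}(iii), applied to preimages in the original algebra, $a$ and $b$ are interchanged by an axis of the same fibre. Moreover, by \eqref{eq:mult}, $\tau_ab=b$ forces $a=b$. So whenever Lemma~\ref{lem:root} identifies a fibre with an abelian group, this group is uniquely $2$-divisible.

Choose axes $a_1,\dots,a_5$ over the points of a totally isotropic projective line, and put $z=\tau_{a_1}\cdots\tau_{a_5}$. The product of these five transvections is trivial, so $z$ preserves every fibre. On the fibre over $\bar a_i$, it acts as $\tau_{a_i}$. Any other point $d$ is collinear with exactly four of the $\bar a_i$, and it lies with these four in a subspace of type $W(D_4)$. The corresponding four reflections have product $-1$. So by Lemma~\ref{lem:root}, $z$ acts on the fibre over $d$ as $x\mapsto x_0-x$ for some $x_0$.

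Thus $z$ has exactly one fixed point in each fibre. These fixed points form a closed set. Their Miyamoto involutions form a conjugacy class generating a central extension of $\SU_5(2)$. The Schur multiplier is trivial, so this extension is $\SU_5(2)$ or $2\times\SU_5(2)$. In both cases, we obtain a section over $U$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic not $2$ or $3$. Let $A$ be a connected $k$-algebra of Jordan type $\half$, generated by finitely many axes, with radical $R$. Then either $A$ is a Jordan algebra, or there is an ideal $I\subseteq R\cap N(A)$ such that $A/I$ is a quotient of one of the following:
\begin{enumerate}
\item the Matsuo algebra of a $3$-transposition group;
\item a wreath algebra;
\item a root algebra of type $E_6$, $E_7$, $E_8$, $K_5$, $K_6$ or $U$.
\end{enumerate}
In particular, $A/N(A)$ is zero or a quotient of a standard algebra. If $A/R$ is not Jordan, then $A$ itself is a quotient of a standard algebra.

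Conversely, every standard algebra is of Jordan type $\half$.
\end{theorem}
\begin{proof}
Suppose that $A$ is not Jordan. Choose a skeleton $D$ by Proposition~\ref{prop:skeleton}, and let $I$ be the corresponding ideal. By Lemma~\ref{lem:I} and Theorem~\ref{thm:nucleus}, we have $I\subseteq R\cap N(A)$, and $I=0$ unless $A/R$ is Jordan.

The algebra $A/I$ is a quotient of $M(X)$, where $X$ is the image of the set of axes. If $D$ is of type $S_n$, then $M(X)$ is a wreath algebra by Lemma~\ref{lem:wreath}. If $D$ is exceptional, it is a root algebra or a Matsuo algebra by Proposition~\ref{prop:exceptional}. In all other cases, it is a Matsuo algebra by Proposition~\ref{prop:large}. The converse is Proposition~\ref{prop:MX}.
\end{proof}

\end{document}
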